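\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathcal N}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tolaw}{\overset{\rm law}{\longrightarrow}}
\newcommand{\eqlaw}{\overset{\rm law}{=}}

\begin{document}

\title[Near-maxima of the DGFF: a short proof]{A short proof of the limit law for near-maxima of the two-dimensional Discrete Gaussian Free Field}
\author{Claude}
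\date{Autonomous unpublished manuscript}

\begin{abstract}
Biskup, Gufler and Louidor showed that the near-extremal process of the planar Discrete Gaussian Free Field converges, jointly with the extremal process and the field, to the product of the critical Liouville Quantum Gravity measure and the Rayleigh law. We give a short proof of their theorem. Extending the field below the lattice scale, we show that the Rayleigh law is the only one compatible with the square-root factor in the definition of the critical measure. The joint convergence follows from the convergence of the marginals by Cameron--Martin shifts. The argument needs no ballot estimates and no two-point estimates. It also removes a restriction on how the domain is discretized.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the extremes of logarithmically correlated fields has been worked out for the Discrete Gaussian Free Field (DGFF). For a finite $V\subset\Z^2$, this is the centered Gaussian vector $h^V$ whose covariance $G^V(x,y)$ is the mean time that simple random walk from $x$ spends at $y$ before it leaves $V$. Let $D_N$ be a lattice version of a planar domain $D$ magnified by $N$, and set
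\begin{equation}
g:=\frac2\pi,\qquad \alpha:=\frac2{\sqrt g},\qquad m_N:=2\sqrt g\log N-\frac34\sqrt g\log\log N .
\end{equation}
Bramson and Zeitouni \cite{BZ} proved that the maximum of the field in a box, centered by $m_N$, is tight, and Bramson, Ding and Zeitouni \cite{BDZ} proved that it converges in law. Biskup and Louidor \cite{BL1,BL2,BL3} then found the limit of the \emph{extremal process}
\begin{equation}
\eta_N^D:=\sum_{x\in D_N}\delta_{x/N}\otimes\delta_{h^{D_N}_x-m_N}.
\end{equation}
The limit is a decorated Poisson process. Up to a constant, its random spatial intensity has the law of the critical Liouville Quantum Gravity (cLQG) measure $Z^D$.

Biskup, Gufler and Louidor \cite{BGL} studied the values that lie lower by order $\sqrt{\log N}$, using the \emph{near-extremal process}
\begin{equation}
\zeta_N^D:=\frac1{\log N}\sum_{x\in D_N}e^{\alpha(h^{D_N}_x-m_N)}\,\delta_{x/N}\otimes\delta_{(m_N-h^{D_N}_x)/\sqrt{\log N}} .
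\end{equation}
The limit law of its spatial marginal was available from Rhodes and Vargas \cite[Theorem 5.13]{RV} and Junnila and Saksman \cite{JS}. The theorem of \cite{BGL} says that the second coordinate is asymptotically Rayleigh, that $\zeta_N^D$, $\eta_N^D$ and $h^{D_N}$ converge jointly, and that both limit processes are governed by the cLQG of the limit field. Its proof computes truncated first and second moments with the ballot theorems of Gufler and Louidor \cite{GL}. It then verifies an axiomatic description of the cLQG, simultaneously in all domains, and develops a pathwise version of that description.

The Rayleigh law had appeared earlier for branching random walks, in Madaule \cite{Mad}, and for local-set approximations of the continuum field, in Aru, Powell and Sep\'ulveda \cite{APS}. Recently Cai, Fang and Guo \cite{CFG} obtained it for characteristic polynomials of random matrices. These works also proceed by truncation at a barrier.

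Here we prove the theorem of \cite{BGL} in a different way. Given $u>0$, we add to the DGFF an independent logarithmically correlated field that lives on $u\log N$ scales \emph{below} the lattice spacing, and we evaluate the resulting exponential measure twice. On the one hand, it is an approximation of the cLQG with $(1+u)\log N$ scales that is normalized as if there were only $\log N$. The refinement therefore multiplies the limit by $(1+u)^{-1/2}$. On the other hand, a law of large numbers shows that the sites at height $m_N-s\sqrt{\log N}$ keep the fraction $\PP(\sqrt{gu}\,|\NN|\le s)$ of their mass, where $\NN$ is standard normal. Any limit $R$ of the second coordinate of $\zeta_N^D$ must thus obey
\begin{equation}\label{e:key}
\PP\bigl(R\ge\sqrt{gu}\,|\NN|\bigr)=\frac1{\sqrt{1+u}},\qquad u>0,
\end{equation}
with $\NN$ independent of $R$. The only solution is the Rayleigh law.

Two further observations complete the proof. First, a random object that transforms in a known way under Cameron--Martin shifts has its joint law with the field determined by its own law. Second, averaging over translates of $D_N$ inside a larger square reduces tightness at the boundary to tightness in the bulk.

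Several of the tools are borrowed. Lemma~\ref{l:compare} and the auxiliary field in its proof are due to Junnila and Saksman \cite{JS}; we include a short proof. Lemma~\ref{l:bias} uses the size-biasing method of Kahane and Peyri\`ere \cite{KP} and Lyons, Pemantle and Peres \cite{LPP}, in the spirit of Hu and Shi \cite{HS}. Conditioning on an intermediate scale and truncating is close to the treatment of critical branching random walk by Boutaud and Maillard \cite{BM}. Cameron--Martin shifts are the basis of Shamov's theory of subcritical chaos \cite{Sha}, and they are used in \cite[Theorem 4.3 and Section 6.3]{BGL} together with the axiomatic description. We have not seen the derivation of the Rayleigh law from \eqref{e:key} elsewhere.

\section{Main result}

Throughout, $N\ge3$ and $n:=\log N$. We write $\langle\mu,f\rangle:=\int f\,d\mu$, let $\lfloor x\rfloor$ be the coordinatewise integer part of $x\in\R^2$, and let $d_\infty$ be the $\ell^\infty$-distance. The standard normal variable $\NN$ is always independent of everything else.

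A bounded open set $D\subset\R^2$ belongs to the class $\mathfrak D$ if $\partial D$ has finitely many connected components and none of them is a single point. We call a sequence of sets $D_N\subset\Z^2$ \emph{admissible} for $D$ if, for each $\delta>0$ and all large $N$,
\begin{equation}\label{e:adm}
\{x\in\Z^2: d_\infty(x/N,D^c)>\delta\}\subseteq D_N\subseteq\{x\in\Z^2: d_\infty(x/N,D^c)>1/N\}.
\end{equation}
With $\Pi^D(x,\cdot)$ the harmonic measure from $x$, put $H^D(x,y):=\int\Pi^D(x,dz)\log|y-z|$. This function is continuous on $D\times D$. The continuum Green function and the conformal radius are
\begin{equation}
\widehat G^D(x,y):=-g\log|x-y|+gH^D(x,y),\qquad r^D(x):=e^{H^D(x,x)} .
\end{equation}
Let $\mathcal M_c(D)$ be the linear space of finite signed measures $\rho$ with compact support in $D$ such that $\widehat G^D$ is integrable under $|\rho|\otimes|\rho|$.

\begin{definition}
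The Continuum Gaussian Free Field (CGFF) in $D$ is the centered Gaussian process $h^D$, indexed linearly by $\mathcal M_c(D)$, with $\Var h^D(\rho)=\iint\widehat G^D\,d\rho\,d\rho$.
\end{definition}

We index the DGFF by the same set via $h^{D_N}(\rho):=\int h^{D_N}_{\lfloor Nx\rfloor}\,\rho(dx)$, where $h^{D_N}$ is zero outside $D_N$. Let $h_t^D(x)$ be the continuous version \cite{DS} of the average of $h^D$ over the circle of radius $e^{-t}$ about $x$. On any compact subset of $D$, and for $t$ large, set
\begin{equation}\label{e:Zt}
Z_t^D(dx):=\alpha\sqrt t\;e^{\alpha h_t^D(x)-\frac12\alpha^2\Var h_t^D(x)}\,r^D(x)^2\,dx .
\end{equation}

\begin{definition}
The cLQG of $h^D$ is the limit $Z^D$ of $Z_t^D$ as $t\to\infty$; see Theorem~\ref{t:SH}. It is a measure on $D$ and a measurable function of $h^D$.
\end{definition}

Let $\bar c>0$ be the constant, and $\nu$ the cluster law on $[0,\infty)^{\Z^2}$, provided by Theorem~\ref{t:ext}. Given $h^D$, let $(x_i,h_i,\phi^{(i)})_{i\ge1}$ be the points of a Poisson process with intensity $\bar c\,Z^D(dx)\otimes e^{-\alpha h}dh\otimes\nu(d\phi)$, and define
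\begin{equation}\label{e:eta}
\eta^D:=\sum_{i\ge1}\sum_{z\in\Z^2}\delta_{x_i}\otimes\delta_{h_i-\phi_z^{(i)}} .
\end{equation}
Finally, with $\gamma$ the Euler constant and $c_0:=(2\gamma+\log8)/\pi$, define
\begin{equation}\label{e:zeta}
\zeta^D(dx\,ds):=c_\star\,Z^D(dx)\otimes1_{[0,\infty)}(s)\,s\,e^{-s^2/(2g)}\,ds,\qquad c_\star:=\frac{e^{2c_0/g}}{2\sqrt g}.
\end{equation}

\begin{theorem}[Joint limit]\label{t:main}
For every $D\in\mathfrak D$ and every admissible sequence $\{D_N\}$,
\begin{equation}
\bigl(\zeta_N^D,\eta_N^D,h^{D_N}\bigr)\ \tolaw\ \bigl(\zeta^D,\eta^D,h^D\bigr),\qquad N\to\infty .
\end{equation}
The first two entries carry the vague topologies of Radon measures on $\overline D\times\overline\R$ and on $\overline D\times(\R\cup\{+\infty\})$, where $\overline\R:=[-\infty,\infty]$. The third carries the product topology of $\R^{\mathcal M_c(D)}$.
\end{theorem}

\begin{remark}
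When $D_N$ is the set on the right of \eqref{e:adm}, this is \cite[Theorem 2.3]{BGL}. For other admissible sequences, \cite[Remark 2.4]{BGL} asserts the convergence only away from $\partial D$, for lack of a tightness estimate. Lemma~\ref{l:dom} supplies that estimate.
\end{remark}

Section~\ref{s:prelim} states the results that we quote and proves two Gaussian comparison lemmas. Section~\ref{s:refine} carries out the refinement below the lattice scale. Section~\ref{s:proof} deduces Theorem~\ref{t:main}.

\section{Preliminaries}\label{s:prelim}

Besides textbook facts, we quote only the results in the next two subsections. All of them are also inputs to \cite{BGL}, and we use nothing that is proved there. The papers \cite{BL2,BL3} assume in addition that $D$ has finitely many components. This is harmless, because we apply their results only on compact subsets of $D$. Such a set meets finitely many components, and the fields in distinct components are independent.

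\subsection{Green function}
Abbreviate $G_N(x,y):=G^{D_N}(\lfloor Nx\rfloor,\lfloor Ny\rfloor)$.

\begin{lemma}\label{l:green}
Let $K\subset D$ be compact and let $\delta>0$. As $N\to\infty$, uniformly in $x,y\in K$,
\begin{align}
G_N(x,x)&=gn+c_0+g\log r^D(x)+o(1),\label{e:G1}\\
G_N(x,y)&=g\bigl(n\wedge\log\tfrac1{|x-y|}\bigr)+O(1),\label{e:G2}\\
G_N(x,y)&=\widehat G^D(x,y)+o(1)\qquad\text{if }|x-y|\ge\delta.\label{e:G3}
\end{align}
Consequently, $\Var h^{D_N}(\rho)\to\Var h^D(\rho)$ for every $\rho\in\mathcal M_c(D)$.
\end{lemma}

\begin{proof}
The potential kernel $\mathfrak a$ of the walk obeys $\mathfrak a(0)=0$ and $\mathfrak a(z)=g\log|z|+c_0+O(|z|^{-2})$, and $G^V(x,y)+\mathfrak a(x-y)$ is the average of $\mathfrak a(\cdot-y)$ under the exit law from $V$ of the walk started at $x$ \cite[Theorem 4.4.4 and Proposition 4.6.2]{LL}. The rescaled exit laws from $D_N$ converge to $\Pi^D$ \cite[Lemma A.1]{BL2}. Hence, as in \cite[Theorem 1.17]{Bis},
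\[
G_N(x,y)=gn+c_0-\mathfrak a(\lfloor Nx\rfloor-\lfloor Ny\rfloor)+gH^D(x,y)+o(1)
\]
uniformly on $K\times K$, which gives \eqref{e:G1}--\eqref{e:G3}. The last claim follows by dominated convergence, since $0\le G_N\le\widehat G^D+O(1)$ on $K\times K$ and $|\rho|\otimes|\rho|$ does not charge the diagonal.
\end{proof}

\subsection{The cLQG and the extremal process}
The next two theorems define the objects in Theorem~\ref{t:main}. Neither concerns the near-extremal values or the joint law of the lattice processes with the field.

\begin{theorem}[Existence of the cLQG]\label{t:SH}
There is an a.s.\ non-atomic random Radon measure $Z^D$ on $D$ such that $\langle Z_t^D,f\rangle\to\langle Z^D,f\rangle$ in probability as $t\to\infty$, for every $f\in C_c(D)$.
\end{theorem}

The measure was constructed by Duplantier, Rhodes, Sheffield and Vargas \cite{DRSV1,DRSV2}. For circle averages see \cite{JS} and \cite[Theorem 2.8]{Pow}. For the absence of atoms see also \cite[Theorems 2.1 and 2.9]{BL2}.

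\begin{theorem}[Marginal law of the extremal process]\label{t:ext}
There are $\bar c>0$ and a probability measure $\nu$ on $[0,\infty)^{\Z^2}$ such that, for every $D\in\mathfrak D$ and every admissible sequence, $\eta_N^D\tolaw\eta^D$ in the vague topology on $D\times\R$. If $D$ is a square and $D_N$ is the set on the right of \eqref{e:adm}, then $\max h^{D_N}-m_N$ is tight.
\end{theorem}

The first statement is \cite[Corollary 2.2]{BL3}, with the law of the intensity given by \cite[Theorem 2.9]{BL2}. The second is from \cite{BZ}. We use this theorem only for the entry $\eta_N^D$ of the triple.

\subsection{Gibbs--Markov property}
If $U\subseteq V$, the restriction of $h^V$ to $U$ has the law of $h^U+\varphi$, where $\varphi$ is a centered Gaussian field independent of $h^U$ \cite[Lemma 3.1]{Bis}. We combine the usual symmetrization of $\varphi$ with an average over translations.

\begin{lemma}[Domination by the bulk]\label{l:dom}
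Let $K$ be a closed square containing $D+[0,1]^2$. Let $D'\supset K$ be an open square, discretized as on the right of \eqref{e:adm}. For all large $N$, all $A\subseteq D_N$ and all non-decreasing $F\colon\R\to[0,\infty)$,
\begin{equation}
\E\Bigl[1\wedge\sum_{x\in A}F(h^{D_N}_x)\Bigr]\le2\,\E\Bigl[1\wedge\frac{|A|}{N^2}\sum_{y\in\Z^2\cap NK}F(h_y^{D'_N})\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
For $z\in\{0,\dots,N-1\}^2$ we have $D_N+z\subseteq\Z^2\cap NK\subseteq D_N'$. So $(h^{D'_N}_{x+z})_{x\in D_N}$ has the law of $h^{D_N}+\varphi$ and, by symmetry, also that of $h^{D_N}-\varphi$. Since $F(a)\le F(a+b)+F(a-b)$ and $t\mapsto1\wedge t$ is subadditive, the left-hand side is at most
\[
2\,\E\Bigl[1\wedge\sum_{x\in A}F(h^{D'_N}_{x+z})\Bigr].
\]
Average this over $z$ and use the concavity of $t\mapsto1\wedge t$.
\end{proof}

\subsection{Comparison of chaos measures}
Let $K\subset\R^2$ be compact. The fields in this subsection are centered Gaussian, and each agrees with a continuous field on every piece of some finite Borel partition of $K$. For such a field $X$, with covariance $C_X$, and a finite measure $\sigma$ on $K$, set
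\[
\sigma^X(dx):=e^{X(x)-\frac12\Var X(x)}\sigma(dx).
\]
If $X$ and $Y$ are independent and $\sigma_\theta:=\sigma^{\sqrt{1-\theta}X+\sqrt\theta Y}$, Gaussian integration by parts gives Kahane's formula \cite{Kah}
\begin{equation}\label{e:kahane}
\frac d{d\theta}\,\E\,e^{-\sigma_\theta(K)}=\frac12\,\E\Bigl[e^{-\sigma_\theta(K)}\iint(C_Y-C_X)\,d\sigma_\theta\,d\sigma_\theta\Bigr].
\end{equation}
In particular, $\E\,e^{-\sigma^X(K)}$ is non-decreasing in $C_X$ for the pointwise order. The following is a version of \cite[Theorem 1.1]{JS}.

\begin{lemma}[Junnila and Saksman]\label{l:compare}
Let $\mu_N:=\sigma_N^{X_N}$ and $\tilde\mu_N:=\sigma_N^{Y_N}$, with $\sigma_N$ deterministic. Suppose that $|C_{X_N}-C_{Y_N}|\le a$ for a constant $a$, and that $C_{X_N}-C_{Y_N}\to0$ uniformly on $\{|x-y|\ge\delta\}$ for each $\delta>0$. If $\tilde\mu_N$ converges in law, in the weak topology, to an a.s.\ non-atomic measure $\tilde\mu$, then $\mu_N(K)\tolaw\tilde\mu(K)$.
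\end{lemma}

\begin{proof}
Given $\epsilon\in(0,1)$, let $U$ be an independent field with covariance
\[
J(x,y):=\epsilon+3a\,e^{-|x-y|^2/\epsilon^2}\le\Lambda:=1+3a .
\]
For a deterministic finite measure $m$ on $K$, put $L_\theta(m):=\E\exp\{-m^{\sqrt\theta U}(K)\}$ and $I(m):=\iint J\,dm\,dm$. By \eqref{e:kahane} and the Cameron--Martin formula,
\[
\partial_\theta L_\theta(m)=\frac12\iint J(x,y)\,e^{\theta J(x,y)}\,\E\exp\Bigl\{-\bigl\langle m^{\sqrt\theta U},e^{\theta J(x,\cdot)+\theta J(y,\cdot)}\bigr\rangle\Bigr\}\,m(dx)\,m(dy).
\]
With $c:=e^{6\Lambda}$, and Jensen's inequality for the lower bound, we get
\begin{equation}\label{e:deriv}
\tfrac12I(m)\,e^{-c\,m(K)}\le\partial_\theta L_\theta(m)\le c\,I(m),\qquad0<\theta<3 .
\end{equation}
For large $N$ we have $|C_{X_N}-C_{Y_N}|\le J$, so monotonicity in the covariance yields
\[
\E L_0(\tilde\mu_N)\le\E L_1(\mu_N)\le\E L_2(\mu_N)\le\E L_3(\tilde\mu_N).
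\]
By \eqref{e:deriv}, the two outer terms differ by at most $\E[1\wedge3cI(\tilde\mu_N)]$. Since $\tilde\mu$ has no atoms, this vanishes as $N\to\infty$ followed by $\epsilon\downarrow0$. Applying the lower bound in \eqref{e:deriv} to the two inner terms, we conclude that in the same limit
\begin{equation}\label{e:squeeze}
\E L_1(\mu_N)\to\E\,e^{-\tilde\mu(K)}\qquad\text{and}\qquad\E\bigl[I(\mu_N)\,e^{-c\mu_N(K)}\bigr]\to0 .
\end{equation}

It remains to replace $L_1$ by $L_0$. For every $b>0$,
\[
0\le L_1(m)-L_0(m)\le c\,e^{cb}\,I(m)\,e^{-c\,m(K)}+\E\exp\bigl\{-b\,e^{\sqrt\Lambda\,\NN-\Lambda/2}\bigr\}.
\]
Indeed, if $m(K)\le b$, the first term suffices by \eqref{e:deriv}. If $m(K)>b$, the second term bounds $L_1(m)$ because $J\le\Lambda$. Using \eqref{e:squeeze} and letting $b\to\infty$, we obtain $\E\,e^{-\mu_N(K)}\to\E\,e^{-\tilde\mu(K)}$. The same applies to $\lambda\sigma_N$ for every $\lambda>0$, so the Laplace transforms converge.
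\end{proof}

\section{Refinement below the lattice scale}\label{s:refine}

\subsection{Strategy and key propositions}
Write $\zeta_N^D=\sum_{x\in D_N}w_x\,\delta_{x/N}\otimes\delta_{s_x}$, where
\begin{equation}\label{e:w}
s_x:=\frac{m_N-h_x^{D_N}}{\sqrt n},\qquad w_x:=\frac1n\,e^{-\alpha\sqrt n\,s_x}=\frac{\sqrt n}{N^4}\,e^{\alpha h_x^{D_N}} .
\end{equation}

For the additional scales we use a star-scale invariant field, as in \cite{DRSV1}. Fix a smooth, positive definite, radial and radially non-increasing function $\kappa$ on $\R^2$ with $\kappa(0)=1$ and $\kappa(x)=0$ for $|x|\ge1$. The normalized self-convolution of a small radially non-increasing bump is one example. Let $\{\psi_t(x):t\ge0,\,x\in\R^2\}$ be a continuous centered Gaussian field, independent of the DGFF, with
\[
\Cov\bigl(\psi_s(x),\psi_t(y)\bigr)=k_{s\wedge t}(x-y),\qquad k_t(x):=\int_0^t\kappa(e^rx)\,dr .
\]
Below, $C$ denotes constants that depend only on $\kappa$. Since $1-C|x|\le\kappa(x)^2\le\kappa(x)\le1_{\{|x|<1\}}$,
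\begin{equation}\label{e:k}
\tau_t(x)-C\le\int_0^t\kappa(e^rx)^2\,dr\le k_t(x)\le\tau_t(x),\qquad\text{where }\tau_t(x):=t\wedge\log^+\tfrac1{|x|}.
\end{equation}
The mass of the cell at $x\in\Z^2$ is
\[
W_t(x):=\int_{x+[0,1)^2}e^{2\psi_t(y)-2t}\,dy .
\]
For fixed $t$, these variables are identically distributed with mean one, and $W_t(x)$ is independent of $W_t(y)$ when $d_\infty(x,y)\ge2$. For $u\ge0$ define the \emph{refined measure}
\begin{equation}
M_N^u:=\sum_{x\in D_N}w_x\,W_{un}(x)\,\delta_{x/N}.
\end{equation}
Note that $M_N^0$ is the spatial marginal of $\zeta_N^D$. Define also the continuous functions on $\overline\R$
\[
\Psi_0(s):=1\qquad\text{and}\qquad\Psi_u(s):=\PP\bigl(\sqrt{gu}\,|\NN|\le s\bigr)\quad\text{for }u>0 .
\]
The two evaluations of the refined measure are as follows.

\begin{proposition}[Limit of the refined measure]\label{p:limit}
For each $u\ge0$, in the vague topology on $D$,
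\[
M_N^u\ \tolaw\ \frac{gc_\star}{\sqrt{1+u}}\,Z^D .
\]
\end{proposition}

\begin{proposition}[Law of large numbers]\label{p:lln}
For each $u\ge0$ and $f\in C_c(D)$,
\[
\langle M_N^u,f\rangle-\langle\zeta_N^D,f\otimes\Psi_u\rangle\longrightarrow0\quad\text{in probability}.
\]
\end{proposition}

Together they lead to equation \eqref{e:key}. We solve this equation before turning to their proofs.

\begin{lemma}[Characterization of the Rayleigh law]\label{l:ray}
If an $\overline\R$-valued random variable $R$ obeys $\E\Psi_u(R)=(1+u)^{-1/2}$ for all rational $u>0$, then $R$ has density $g^{-1}s\,e^{-s^2/(2g)}$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Letting $u\downarrow0$ and $u\to\infty$ shows that $0<R<\infty$ a.s. Since $\E\Psi_u(R)=\PP(R/|\NN|\ge\sqrt{gu})$, the hypothesis determines the law of $\log R-\log|\NN|$. The characteristic function $\E|\NN|^{i\theta}=\pi^{-1/2}\,2^{i\theta/2}\,\Gamma(\frac{1+i\theta}2)$ has no real zeros, so the law of $\log R$ is determined too. For the stated density we have $\PP(R\ge s)=e^{-s^2/(2g)}$, and hence $\E\Psi_u(R)=\E\,e^{-u\NN^2/2}=(1+u)^{-1/2}$.
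\end{proof}

\subsection{Limit of the refined measure}
We compare the refined field with the circle average that has the same number of scales.

\begin{proof}[Proof of Proposition~\ref{p:limit}]
It suffices to prove the convergence in law of $\langle M_N^u,f\rangle$ for each non-negative $f\in C_c(D)$. Put $t:=(1+u)n$ and, on $K:=\supp f$,
\[
X_N(x):=\alpha h^{D_N}_{\lfloor Nx\rfloor}+2\psi_{un}(Nx),\qquad Y_N(x):=\alpha h_t^D(x),\qquad\sigma_N(dx):=\alpha\sqrt t\,r^D(x)^2f(x)\,dx .
\]
Uniformly on $K\times K$, both covariances equal
\[
4\bigl(t\wedge\log\tfrac1{|x-y|}\bigr)+O(1).
\]
For $X_N$ this follows from \eqref{e:G2}, \eqref{e:k} and $\alpha^2g=4$. For $Y_N$ it holds because the average of $-\log|z-\cdot|$ over the circle of radius $e^{-t}$ about $y$ is $t\wedge\log\frac1{|z-y|}$, and this changes by at most $\log2$ when $z$ moves by $e^{-t}$. On $\{|x-y|\ge\delta\}$, both covariances tend uniformly to $\alpha^2\widehat G^D$, by \eqref{e:G3}, the finite range of $\psi$ and the continuity of $\widehat G^D$ off the diagonal. Since $\sigma_N^{Y_N}=fZ_t^D$, Theorem~\ref{t:SH} and Lemma~\ref{l:compare} give
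\[
\sigma_N^{X_N}(K)\ \tolaw\ \langle Z^D,f\rangle .
\]

By \eqref{e:G1}, $\frac12\Var X_N(x)=2n+2c_0/g+2\log r^D(x)+2un+o(1)$ uniformly on $K$. Using \eqref{e:w} and $gc_\star=\alpha^{-1}e^{2c_0/g}$, we find
\[
\sigma_N^{X_N}(K)=\bigl(1+o(1)\bigr)\frac{\sqrt{1+u}}{gc_\star}\sum_{x\in D_N}w_x\int_{x+[0,1)^2}f(y/N)\,e^{2\psi_{un}(y)-2un}\,dy .
\]
Replacing $f(y/N)$ by $f(x/N)$ turns the sum into $\langle M_N^u,f\rangle$. By uniform continuity, the error is at most $o(1)$ times the same sum for a non-negative $\tilde f\in C_c(D)$ that equals one near $K$. That sum is tight by what we have just proved.
\end{proof}

\subsection{Law of large numbers}
All we need to know about the mass $W_t:=W_t(0)$ of a single cell is its truncated mean.

\begin{lemma}[Size-biased cell mass]\label{l:bias}
As $t\to\infty$, uniformly in $b\in\R$,
\[
\E\bigl[W_t\,;\,\log W_t\le2b\sqrt t\,\bigr]\longrightarrow\PP(|\NN|\le b).
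\]
\end{lemma}

\begin{proof}
Consider the probability measure $Q(dx\,d\omega):=1_{[0,1)^2}(x)\,e^{2\psi_t(x)-2t}\,dx\,\PP(d\omega)$. The left-hand side is $Q(\log W_t\le2b\sqrt t)$. Under $Q$ and given $x$, the field $\{\psi_r(y):r\le t\}$ keeps its covariance and acquires the mean $2k_r(x-y)$. Thus $B_r:=\psi_r(x)-2r$, $r\le t$, is a standard Brownian motion, and $B^*:=\max_{r\le t}B_r$ has the law of $\sqrt t\,|\NN|$. We will show that
\begin{equation}\label{e:max}
t^{-1/2}\bigl(\log W_t-2B^*\bigr)\longrightarrow0\quad\text{in $Q$-probability}.
\end{equation}
This suffices, since convergence of distribution functions to a continuous limit is uniform.

\smallskip
\emph{Upper bound.} Fix $y$ and let $a_r:=\kappa(e^r(x-y))$. Under $\PP$, the centered Gaussian variable $\psi_t(y)-\int_0^ta_r\,d\psi_r(x)$ has variance $t-\int_0^ta_r^2\,dr$ and is independent of $(\psi_r(x))_{r\le t}$. The tilt by $e^{2\psi_t(x)}$ does not change this, so
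\[
E_Q\bigl[e^{2\psi_t(y)-2t}\,\big|\,x,B\bigr]=\exp\Bigl\{2\int_0^ta_r\,dB_r+\int_0^t(4a_r-2a_r^2)\,dr\Bigr\}.
\]
As $a_r$ is non-increasing with values in $[0,1]$, integration by parts gives $\int_0^ta_r\,dB_r\le B^*$. By \eqref{e:k}, the second integral is at most $2\tau_t(x-y)+C$. Integrating over $y\in[0,1)^2$, we get
\begin{equation}\label{e:up}
E_Q\bigl[W_t\,e^{-2B^*}\bigr]\le C(1+t).
\end{equation}

\smallskip
\emph{Lower bound.} Fix $r\le t$ and a square $A\subseteq[0,1)^2$ of side $e^{-r}$ that contains $x$. Then $W_re^{-2B_r}$ is at least the average of $e^{2(\psi_r(y)-\psi_r(x))}$ over $y\in A$. Given $x$, the increment $\psi_r(y)-\psi_r(x)$ is Gaussian under $Q$, with mean $-2(r-k_r(x-y))$ and variance $2(r-k_r(x-y))$. Both are bounded for $y\in A$, by \eqref{e:k}. Jensen's inequality for the reciprocal then gives $E_Q[e^{2B_r}/W_r]\le C$. Also $E_Q[W_r/W_t]=\E W_r=1$. By the Cauchy--Schwarz inequality, $E_Q[e^{B_r}W_t^{-1/2}]\le C$. Let $\widetilde B^*$ be the maximum of $B_r$ over the integers $r\in[0,t]$. Summing over these $r$ yields
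\begin{equation}\label{e:low}
E_Q\bigl[e^{\widetilde B^*}W_t^{-1/2}\bigr]\le C(1+t).
\end{equation}

By Brownian scaling and path continuity, $t^{-1/2}(B^*-\widetilde B^*)\to0$ in probability. So \eqref{e:max} follows from \eqref{e:up}, \eqref{e:low} and Markov's inequality.
\end{proof}

The rest is the classical truncation proof of the weak law of large numbers.

\begin{proof}[Proof of Proposition~\ref{p:lln}]
For $u=0$ the difference is zero, so let $u>0$. We may assume $|f|\le1$. All sums below run over $x\in D_N$ with $x/N\in\supp f$. The variables $\Sigma_N:=\sum_xw_x$ are tight, by Proposition~\ref{p:limit} with $u=0$.

Write $\PP'$ and $\E'$ for probability and expectation given $h^{D_N}$, and put $V_x:=w_xW_{un}(x)$. Fix $a>0$. By \eqref{e:w}, $V_x\le a$ is equivalent to
\[
\log W_{un}(x)\le2\sqrt{un}\,\Bigl(\frac{s_x}{\sqrt{gu}}+\frac{\log(an)}{2\sqrt{un}}\Bigr).
\]
Lemma~\ref{l:bias} therefore gives
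\begin{equation}\label{e:trunc}
\E'[V_x\,;\,V_x\le a]=w_x\bigl(\Psi_u(s_x)+o(1)\bigr),
\end{equation}
where $o(1)$ is uniform in $x$ and in $h^{D_N}$. The main term does not depend on $a$. Hence, for fixed $\epsilon\in(0,1)$,
\[
\PP'(V_x>\epsilon)\le\epsilon^{-1}\,\E'[V_x\,;\,\epsilon<V_x\le\epsilon^{-1}]+\epsilon\,\E'V_x\le\bigl(\epsilon+o(1)\bigr)w_x .
\]
The truncated sum $S:=\sum_xf(x/N)\,V_x1_{\{V_x\le\epsilon\}}$ thus satisfies
\[
\PP'\bigl(S\ne\langle M_N^u,f\rangle\bigr)\le\bigl(\epsilon+o(1)\bigr)\Sigma_N,\qquad\bigl|\E'S-\langle\zeta_N^D,f\otimes\Psi_u\rangle\bigr|\le o(1)\,\Sigma_N .
\]
Under $\PP'$, each term of $S$ is correlated with at most nine terms, itself included. So
\[
\E'\bigl[(S-\E'S)^2\bigr]\le9\sum_x\E'[V_x^2\,;\,V_x\le\epsilon]\le9\epsilon\,\Sigma_N .
\]
Since $\Sigma_N$ is tight, Chebyshev's inequality gives the claim upon taking $N\to\infty$ and then $\epsilon\downarrow0$.
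\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We first show that subsequential limits exist. We then attach the field to the marginal limits found so far, and finally identify the limit of the triple.

\subsection{Tightness}

\begin{lemma}\label{l:tight}
The sequences $\zeta_N^D$ and $\eta_N^D$ are tight in the topologies of Theorem~\ref{t:main}. Their subsequential limits are a.s.\ carried by $D\times\overline\R$ and $D\times\R$, respectively.
\end{lemma}

\begin{proof}
Let $K$ and $D'$ be as in Lemma~\ref{l:dom}. For $B\subseteq\overline D$ put $|B|_N:=N^{-2}|\{x\in D_N:x/N\in B\}|$. Apply that lemma to $F(h)=\lambda n^{-1}e^{\alpha(h-m_N)}$ and to $F(h)=\lambda1_{\{h>m_N+a\}}$, where $\lambda>0$ and $a\in\R$. This gives
\begin{align}
\E\bigl[1\wedge\lambda\,\zeta_N^D(B\times\R)\bigr]&\le2\,\E\bigl[1\wedge\lambda|B|_N\,\zeta_N^{D'}(K\times\R)\bigr],\label{e:t1}\\
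\E\bigl[1\wedge\lambda\,\eta_N^D(B\times(a,\infty))\bigr]&\le2\,\E\bigl[1\wedge\lambda|B|_N\,\eta_N^{D'}(K\times(a,\infty))\bigr].\label{e:t2}
\end{align}
The masses on the right are tight, by Proposition~\ref{p:limit} with $u=0$ and by Theorem~\ref{t:ext}, both applied in $D'$. Taking $B=\overline D$ and $\lambda\downarrow0$ proves tightness.

Now let $\lambda=1$. With $B=\overline D$ and $a\to\infty$, the bound \eqref{e:t2} and the tightness of the centered maximum in $D_N'$ show that limits of $\eta_N^D$ do not charge $\overline D\times\{+\infty\}$. Next take the relatively open set $B_\delta:=\{x\in\overline D:d_\infty(x,D^c)<\delta\}$. By \eqref{e:adm}, the disjoint cells $N^{-1}(x+[0,1)^2)$, $x\in D_N$, lie in $D$. So for large $N$ the number $|B_\delta|_N$ is at most the area of $D\cap B_{2\delta}$, which tends to zero with $\delta$. By \eqref{e:t1} and \eqref{e:t2}, no limit has mass over $\partial D$.
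\end{proof}

\subsection{Adding the field}
For $v\in C_c^\infty(D)$ define
\[
\rho_v(dx):=-\tfrac14\Delta v(x)\,dx,\qquad\ell_N(v):=\frac14\sum_{x\in D_N}h_x^{D_N}\sum_{y\sim x}\bigl[v(x/N)-v(y/N)\bigr],
\]
where $y\sim x$ runs over the four neighbors of $x$. Then $\Cov(h^D(\rho_v),h^D(\rho))=\langle\rho,v\rangle$ and, for large $N$, $\Cov(\ell_N(v),h_x^{D_N})=v(x/N)$. Let $\PP_v$ and $\PP_{N,v}$ be the probability measures with densities proportional to $e^{h^D(\rho_v)}$ and $e^{\ell_N(v)}$. By the Cameron--Martin formula, they shift $h^D$ by $v$ and $h^{D_N}$ by $v(\cdot/N)$, respectively.

We need two approximation facts. The coefficients of $h_x^{D_N}$ in $\ell_N(v)$ and in $h^{D_N}(\rho_v)$ differ by $O(N^{-3})$, so $\ell_N(v)-h^{D_N}(\rho_v)\to0$ in $L^2$. With Lemma~\ref{l:green} this gives
\begin{equation}\label{e:L2}
\Var\bigl(h^{D_N}(\rho)-\ell_N(v)\bigr)\longrightarrow\Var h^D(\rho-\rho_v),\qquad\rho\in\mathcal M_c(D).
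\end{equation}
Moreover, the Green potential $\widehat G^D\rho$ of a measure of finite energy lies in $H_0^1(D)$, which is the closure of $C_c^\infty(D)$ in the Dirichlet norm; see, e.g., \cite[Chapter 1]{BP}. Hence
\begin{equation}\label{e:dense}
\inf_v\Var h^D(\rho-\rho_v)=\inf_v\frac14\int_D\bigl|\nabla(\widehat G^D\rho-v)\bigr|^2\,dx=0 .
\end{equation}

\begin{lemma}[From marginal to joint convergence]\label{l:joint}
Let $\xi_N$ and $\xi$ be random elements of a Polish space, defined jointly with $h^{D_N}$ and $h^D$, respectively. Suppose that for each $v\in C_c^\infty(D)$ there is a continuous map $T_v$ of this space into itself such that:
\begin{enumerate}
\item for large $N$, the law of $\xi_N$ under $\PP_{N,v}$ is that of $T_v\xi_N$ under $\PP$;
\item the law of $\xi$ under $\PP_v$ is that of $T_v\xi$ under $\PP$.
\end{enumerate}
If $\xi_N\tolaw\xi$, then $(\xi_N,h^{D_N})\tolaw(\xi,h^D)$.
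\end{lemma}

\begin{proof}
Let $F$ be bounded and continuous. By \eqref{e:L2} with $\rho=0$, for every real $\lambda$,
\begin{align*}
\E\bigl[F(\xi_N)\,e^{\lambda\ell_N(v)}\bigr]&=\E\bigl[e^{\lambda\ell_N(v)}\bigr]\,\E F(T_{\lambda v}\xi_N)\\
&\longrightarrow\E\bigl[e^{\lambda h^D(\rho_v)}\bigr]\,\E F(T_{\lambda v}\xi)=\E\bigl[F(\xi)\,e^{\lambda h^D(\rho_v)}\bigr].
\end{align*}
The first and last expressions are entire in $\lambda$ and locally bounded uniformly in $N$. By Vitali's theorem, the convergence extends to $\lambda=i$. Now \eqref{e:L2} and \eqref{e:dense} give
\[
\E\bigl[F(\xi_N)\,e^{ih^{D_N}(\rho)}\bigr]\longrightarrow\E\bigl[F(\xi)\,e^{ih^D(\rho)}\bigr],\qquad\rho\in\mathcal M_c(D).
\]
By linearity in $\rho$, this identifies every limit point of the tight sequence $(\xi_N,h^{D_N}(\rho_1),\dots,h^{D_N}(\rho_k))$, for any $\rho_1,\dots,\rho_k$.
\end{proof}

\begin{proposition}\label{p:joint}
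For each $u\ge0$, with the vague topologies on $D$ and on $D\times\R$,
\[
(M_N^u,h^{D_N})\ \tolaw\ \Bigl(\frac{gc_\star}{\sqrt{1+u}}\,Z^D,\,h^D\Bigr)\qquad\text{and}\qquad(\eta_N^D,h^{D_N})\ \tolaw\ (\eta^D,h^D).
\]
\end{proposition}

\begin{proof}
The marginals converge by Proposition~\ref{p:limit} and Theorem~\ref{t:ext}, so we only check conditions (1) and (2) of Lemma~\ref{l:joint}.

For $M_N^u$, let $T_v$ be multiplication by $e^{\alpha v}$. Condition (1) is immediate from \eqref{e:w}, as the tilt does not affect $\psi$. Under $\PP_v$, the variable $\langle Z_t^D,f\rangle$ has the $\PP$-law of $\langle Z_t^D,e^{\alpha v_t}f\rangle$, where the circle averages $v_t$ of $v$ tend to $v$ uniformly. Convergence in probability persists under $\PP_v\ll\PP$. So $Z^D$ under $\PP_v$ has the law of $e^{\alpha v}Z^D$, which is (2).

For $\eta_N^D$, let $T_v$ be the push-forward under the homeomorphism $(x,h)\mapsto(x,h+v(x))$. Again (1) is immediate. The tilt does not change the conditional law of $\eta^D$ given $h^D$. Under $\PP_v$, therefore, $\eta^D$ has the law of the process \eqref{e:eta} built from $e^{\alpha v}Z^D$. This is the law of $T_v\eta^D$, because the homeomorphism sends $Z^D(dx)\,e^{-\alpha h}dh$ to $e^{\alpha v(x)}Z^D(dx)\,e^{-\alpha h}dh$.
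\end{proof}

\subsection{Identification of the limit}
All the pieces are now in place.

\begin{proof}[Proof of Theorem~\ref{t:main}]
For the product topology it suffices to prove the convergence with the field restricted to an arbitrary countable set $\mathcal R\subset\mathcal M_c(D)$. We enlarge $\mathcal R$ by the uniform measures on all circles in $D$ with rational center and radius. Then $Z^D=\mathcal Z(h^D|_{\mathcal R})$ a.s.\ for a measurable map $\mathcal Z$.

By Lemmas~\ref{l:green} and~\ref{l:tight}, the triples $(\zeta_N^D,\eta_N^D,h^{D_N}|_{\mathcal R})$ are tight. Let $(\zeta,\eta,h)$ be a subsequential limit and put $Z:=\mathcal Z(h)$. Since $\eta$ is carried by $D\times\R$, Proposition~\ref{p:joint} shows that $(\eta,h)\eqlaw(\eta^D,h^D|_{\mathcal R})$. It remains to prove that $\zeta$ is a.s.\ given by \eqref{e:zeta} with $Z$ in place of $Z^D$.

Let $f\in C_c(D)$ and $u\ge0$. The function $f\otimes\Psi_u$ is continuous on $\overline D\times\overline\R$, so Propositions~\ref{p:lln} and~\ref{p:joint} give
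\[
\bigl(\langle\zeta,f\otimes\Psi_u\rangle,\,h\bigr)\ \eqlaw\ \Bigl(\frac{gc_\star}{\sqrt{1+u}}\,\langle\mathcal Z(h),f\rangle,\,h\Bigr).
\]
The pair on the right lies on the graph of a measurable function of $h$. The pair on the left must then lie a.s.\ on the same graph. Let $u$ range over the rationals and $f$ over a countable family that determines Radon measures on $D$. We obtain that, almost surely,
\begin{equation}\label{e:final}
\int_{B\times\overline\R}\Psi_u(s)\,\zeta(dx\,ds)=\frac{gc_\star}{\sqrt{1+u}}\,Z(B)\qquad\text{for all Borel $B\subseteq D$ and rational $u\ge0$.}
\end{equation}

Fix a sample for which \eqref{e:final} holds. The case $u=0$ says that the finite measure $\zeta(B\times\cdot)$ has total mass $gc_\star Z(B)$. If this mass is positive, the normalized measure satisfies the hypothesis of Lemma~\ref{l:ray}. In either case,
\[
\zeta(B\times ds)=c_\star\,Z(B)\,1_{[0,\infty)}(s)\,s\,e^{-s^2/(2g)}\,ds .
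\]
By Lemma~\ref{l:tight}, $\zeta$ has no mass over $\partial D$. Thus every subsequential limit has the law of $(\zeta^D,\eta^D,h^D|_{\mathcal R})$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APS} J.~Aru, E.~Powell and A.~Sep\'ulveda (2020). Liouville measure as a multiplicative cascade via level sets of the Gaussian free field. \textit{Ann. Inst. Fourier} \textbf{70}, 205--245.

\bibitem{BP} N.~Berestycki and E.~Powell (2025). \textit{Gaussian Free Field and Liouville Quantum Gravity}. Cambridge University Press.

\bibitem{Bis} M.~Biskup (2020). Extrema of the two-dimensional Discrete Gaussian Free Field. In: \textit{Random Graphs, Phase Transitions, and the Gaussian Free Field}, Springer Proc. Math. Stat. \textbf{304}, 163--407.

\bibitem{BGL} M.~Biskup, S.~Gufler and O.~Louidor (2024). Near-maxima of the two-dimensional Discrete Gaussian Free Field. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{60}, no.~1. arXiv:2010.13939.

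\bibitem{BL1} M.~Biskup and O.~Louidor (2016). Extreme local extrema of two-dimensional discrete Gaussian free field. \textit{Commun. Math. Phys.} \textbf{345}, 271--304.

\bibitem{BL2} M.~Biskup and O.~Louidor (2020). Conformal symmetries in the extremal process of two-dimensional discrete Gaussian free field. \textit{Commun. Math. Phys.} \textbf{375}, 175--235.

\bibitem{BL3} M.~Biskup and O.~Louidor (2018). Full extremal process, cluster law and freezing for the two-dimensional discrete Gaussian free field. \textit{Adv. Math.} \textbf{330}, 589--687.

\bibitem{BM} P.~Boutaud and P.~Maillard (2019). A revisited proof of the Seneta--Heyde norming for branching random walks under optimal assumptions. \textit{Electron. J. Probab.} \textbf{24}.

\bibitem{BDZ} M.~Bramson, J.~Ding and O.~Zeitouni (2016). Convergence in law of the maximum of the two-dimensional discrete Gaussian free field. \textit{Commun. Pure Appl. Math.} \textbf{69}, 62--123.

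\bibitem{BZ} M.~Bramson and O.~Zeitouni (2012). Tightness of the recentered maximum of the two-dimensional discrete Gaussian free field. \textit{Commun. Pure Appl. Math.} \textbf{65}, 1--20.

\bibitem{CFG} Y.~Cai, X.~Fang and F.~Guo (2026). Critical characteristic-polynomial chaos for complex iid matrices. arXiv:2611.01794.

\bibitem{DRSV1} B.~Duplantier, R.~Rhodes, S.~Sheffield and V.~Vargas (2014). Critical Gaussian multiplicative chaos: Convergence of the derivative martingale. \textit{Ann. Probab.} \textbf{42}, 1769--1808.

\bibitem{DRSV2} B.~Duplantier, R.~Rhodes, S.~Sheffield and V.~Vargas (2014). Renormalization of critical Gaussian multiplicative chaos and KPZ relation. \textit{Commun. Math. Phys.} \textbf{330}, 283--330.

\bibitem{DS} B.~Duplantier and S.~Sheffield (2011). Liouville quantum gravity and KPZ. \textit{Invent. Math.} \textbf{185}, 333--393.

\bibitem{GL} S.~Gufler and O.~Louidor (2022). Ballot theorems for the two-dimensional discrete Gaussian free field. \textit{J. Stat. Phys.} \textbf{189}, paper no.~13.

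\bibitem{HS} Y.~Hu and Z.~Shi (2009). Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees. \textit{Ann. Probab.} \textbf{37}, 742--789.

\bibitem{JS} J.~Junnila and E.~Saksman (2017). Uniqueness of critical Gaussian chaos. \textit{Electron. J. Probab.} \textbf{22}, 1--31.

\bibitem{Kah} J.-P.~Kahane (1985). Sur le chaos multiplicatif. \textit{Ann. Sci. Math. Qu\'ebec} \textbf{9}, 105--150.

\bibitem{KP} J.-P.~Kahane and J.~Peyri\`ere (1976). Sur certaines martingales de Benoit Mandelbrot. \textit{Adv. Math.} \textbf{22}, 131--145.

\bibitem{LL} G.F.~Lawler and V.~Limic (2010). \textit{Random Walk: A Modern Introduction}. Cambridge University Press.

\bibitem{LPP} R.~Lyons, R.~Pemantle and Y.~Peres (1995). Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \textit{Ann. Probab.} \textbf{23}, 1125--1138.

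\bibitem{Mad} T.~Madaule (2016). First order transition for the branching random walk at the critical parameter. \textit{Stochastic Process. Appl.} \textbf{126}, 470--502.

\bibitem{Pow} E.~Powell (2018). Critical Gaussian chaos: convergence and uniqueness in the derivative normalisation. \textit{Electron. J. Probab.} \textbf{23}, paper no.~31.

\bibitem{RV} R.~Rhodes and V.~Vargas (2014). Gaussian multiplicative chaos and applications: A review. \textit{Probab. Surveys} \textbf{11}, 315--392.

\bibitem{Sha} A.~Shamov (2016). On Gaussian multiplicative chaos. \textit{J. Funct. Anal.} \textbf{270}, 3224--3261.

\end{thebibliography}

\end{document}
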